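\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Proof.}]}{\hfill$\square$\end{trivlist}}

\title{Extending precolored induced matchings of multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with maximum degree $\Delta$ and maximum multiplicity $\mu$ is $(\Delta+\mu)$-edge-colorable. Edwards, Gir\~ao, van den Heuvel, Kang, Puleo and Sereni conjectured that the colors of such a coloring can be prescribed on any induced matching. This paper proves their conjecture for every $\mu\geq2$, in a stronger local form. It is also shown that $\chi'(G)+1$ colors suffice for every graph $G$, which is best possible. Thus the conjecture remains open only for simple class II graphs, where it now holds with one more color. Furthermore, the related conjecture of Albertson and Moore is proved for triangle-free graphs.
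\end{abstract}

\section{Introduction}

Graphs in this paper are finite and loopless, and parallel edges are allowed. Let $G$ be a graph with maximum degree $\Delta=\Delta(G)$. The number of edges joining $u$ and $v$ is $\mu_G(u,v)$, and we put $\mu_G(v)=\max_u\mu_G(u,v)$ and $\mu(G)=\max_v\mu_G(v)$. For $X\subseteq V(G)$, let $e_G(X)$ be the number of edges with both ends in $X$, and let $\partial_G(X)$ be the set of edges between $X$ and $V(G)\setminus X$. We call $X$ {\em odd} if $|X|$ is odd.

All edge-colorings, partial or not, are proper. A $k$-edge-coloring takes its colors from $[k]=\{1,\dots,k\}$, and $\chi'(G)$ is the least $k$ for which $G$ has one. The graph is {\em class I} if $\chi'(G)=\Delta$, and {\em class II} otherwise. For a coloring $\phi$, we write $C_\phi(v)$ for the set of colors {\em present} at $v$. The other colors are {\em missing} at $v$. We use two bounds on $\chi'(G)$. The second was conjectured by Goldberg and by Seymour.

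\begin{theorem}\label{Vizing}(Vizing \cite{Vizing}) Every graph $G$ satisfies $\chi'(G)\leq\Delta(G)+\mu(G)$.
\end{theorem}

\begin{theorem}\label{GS}(Chen, Jing, Zang \cite{CJZ}) Let $k\geq\Delta(G)+1$ be an integer. If $2e_G(Y)\leq k(|Y|-1)$ for every odd set $Y\subseteq V(G)$, then $\chi'(G)\leq k$.
\end{theorem}

The distance of two edges is the length of a shortest path from an end of one to an end of the other. A {\em distance-$t$ matching} is a set of edges of pairwise distance at least $t$. A distance-2 matching is called {\em induced}; its edges may have parallel edges in $G$. A {\em $q$-precoloring} of a matching $M$ is any map $c:M\to[q]$. It {\em extends} if some $q$-edge-coloring of $G$ agrees with $c$ on $M$.

In 2001, Albertson and Moore \cite{AM} conjectured that every $(\Delta+1)$-precoloring of a distance-3 matching of a simple graph extends. The following stronger statement was proposed later.

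\begin{conjecture}\label{EC}(Edwards et al.\ \cite{Edwards}) Every $(\Delta(G)+\mu(G))$-precoloring of an induced matching of a graph $G$ extends.
\end{conjecture}

The case where all prescribed colors are equal is due to Berge and Fournier \cite{BF}. In \cite{Edwards} the conjecture is verified for bipartite graphs, subcubic graphs, and simple planar graphs with $\Delta\geq12$. For arbitrary graphs, Gir\~ao and Kang \cite{GK} obtained the conclusion for distance-9 matchings. The closest earlier result is that of Cao, Chen, Jing, Qi and Shan \cite{Cao}, who obtained it for distance-3 matchings when $\mu(G)\geq2$. The main aim of this paper is to prove Conjecture \ref{EC} for all graphs with $\mu(G)\geq2$. The number of colors that we need depends only on the degrees and multiplicities at single vertices, as in Ore's refinement \cite{Ore} of Theorem \ref{Vizing}.

The second aim is to obtain results that include simple graphs. A theorem of Albertson \cite{Albertson} implies that $\chi'(G)+1$ colors suffice for distance-3 matchings. For induced matchings, it is observed in \cite{Edwards} that $\Delta(G)+\mu(G)+1$ colors would suffice if the List Coloring Conjecture were true. We prove unconditionally that $\chi'(G)+1$ colors suffice for induced matchings. We also prove the conjecture of Albertson and Moore when no precolored edge lies in a triangle. We do not settle either conjecture for all simple graphs.

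Our approach comes from the work of Mkrtchyan and Steffen \cite{MS} on maximum $\Delta$-edge-colorable subgraphs. They confine the uncolored edges to edge-disjoint odd cycles, and for simple graphs they move the uncolored edges until these form a matching. Here we remove the edges that conflict with the precoloring from their color classes, and move them so that they form a matching. The edges left out by a maximum $(q-1)$-edge-colorable subgraph compete with this matching for the last color. They are confined to disjoint odd sets, namely the dense sets used in \cite{Cao}, and we resolve the competition in each set separately. For simple graphs we work with the odd cycles and fans of \cite{MS} themselves.

\section{Extending a precoloring: Alternating paths}

In a given coloring of $G$, many edges that conflict with a precolored induced matching may meet in one vertex. So they cannot all be given one additional color. The following lemma separates them. As in Galvin's proof \cite{Galvin} for bipartite graphs, the colors are treated one after another.

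\begin{lemma}\label{Paths} Let $S$ be an independent set of a graph $J$, let $*$ be a color, and let $\phi$ be an edge-coloring of $J$ in which every edge of color $*$ has an end in $S$. Let $S_0\subseteq S$ be a set of vertices at which $*$ is missing, and let a color $c(s)\neq *$ be given for each $s\in S_0$. Then $J$ has an edge-coloring $\psi$ such that
\begin{enumerate}
\item every edge of color $*$ has an end in $S$,
\item $C_\psi(v)\subseteq C_\phi(v)\cup\{*\}$ for $v\notin S$,
\item $c(s)\notin C_\psi(s)$ and $C_\phi(s)\setminus\{c(s)\}\subseteq C_\psi(s)$ for $s\in S_0$, and
\item $C_\phi(s)\setminus\{*\}\subseteq C_\psi(s)$ for $s\in S\setminus S_0$.
\end{enumerate}
\end{lemma}

\begin{proof} We treat each color of $c(S_0)$ once, in any order. A vertex $s\in S_0$ is {\em waiting} until $c(s)$ has been treated. We maintain statement 1, and we keep the set of colors at every waiting vertex unchanged. In particular, $*$ is missing at all waiting vertices.

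To treat $\alpha$, consider each $s\in S_0$ with $c(s)=\alpha$ at which $\alpha$ is present. Let $P_s$ be the maximal $\alpha$-$*$-alternating path starting at $s$. An edge that starts in $S$ ends outside $S$, and an edge of color $*$ that starts outside $S$ ends in $S$. Hence $P_s$ leaves $S$ by each of its edges of color $\alpha$ and returns to $S$ by each of its edges of color $*$. Its other end is therefore either a vertex outside $S$, reached by $\alpha$, or a vertex of $S$, reached by $*$. In neither case is this end waiting. So the paths $P_s$ are distinct components of the subgraph colored $\alpha$ and $*$.

Exchange $\alpha$ and $*$ on all these paths. Statement 1 is preserved, since all their edges have an end in $S$. The sets of present colors change only at the ends of the paths. At $s$, and at an end outside $S$, the color $\alpha$ is replaced by $*$. At any other end $t$, the color $*$ is replaced by $\alpha$. As $t$ was not waiting, either $t\notin S_0$ or $c(t)$ was treated before $\alpha$. Thus no vertex $t\in S_0$ ever gains $c(t)$, and the final coloring satisfies all four statements.
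\end{proof}

A color of $C_\psi(v)\setminus C_\phi(v)$ is called {\em new} at $v$. Since $|C_\psi(v)|=|C_\phi(v)|$, at most one color is new at any vertex in Lemma \ref{Paths}. No color is new at $s\in S_0$ if $c(s)\notin C_\phi(s)$, and none is new at $s\in S\setminus S_0$ if $*\notin C_\phi(s)$.

Next we allow edges inside $S$. The {\em bundle} of an edge consists of this edge and all edges parallel to it.

\begin{lemma}\label{Bundles} Let $\phi$ be a $(q-1)$-edge-coloring of a graph $J$, let $S\subseteq V(J)$, and let $c:S\to[q]$. Let $M$ be a matching such that the edges with both ends in $S$ are precisely the edges in the bundles of $M$, and such that $c(s)=c(s')$ for all $ss'\in M$. Then $J$ has a $q$-edge-coloring $\psi$ such that
\begin{enumerate}
\item every edge of color $q$ has an end in $S$, and $C_\psi(v)\subseteq C_\phi(v)\cup\{q\}$ for $v\notin S$,
\item an edge at $s\in S$ has color $c(s)$ if and only if it belongs to $M$, and
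\item $|(C_\psi(s)\cup\{c(s)\})\setminus C_\phi(s)|\leq1$ for $s\in S$.
\end{enumerate}
\end{lemma}

\begin{proof} Delete the bundles of $M$, and apply Lemma \ref{Paths} with $*=q$ and $S_0=\{s\in S:c(s)\neq q\}$. This gives the statements at all vertices not covered by $M$.

Let $ss'\in M$ and $\alpha=c(s)$. Let $D$ be the set of colors that $\phi$ uses on the bundle of $ss'$, and let $m=|D|$. The color $\alpha$ is now missing at $s$ and at $s'$, and we give it to the edge of $M$. If at least $m-1$ colors of $D\setminus\{\alpha\}$ are missing at both ends, we use $m-1$ of them on the rest of the bundle. Statement 3 then holds at $s$ and $s'$, because Lemma \ref{Paths} creates a new color at one of them only if $\alpha$ was present there.

Otherwise some color was new at $s$ or $s'$, so $\alpha\notin D\cup\{q\}$. Hence two colors of $D$ are unavailable. One of them is the new color at $s$, and the other is the new color at $s'$. In particular, $q$ is missing at both ends. We use $q$ and the remaining $m-2$ colors of $D$. At each of the two ends, $q$ is then the only color that was not present under $\phi$ in $J$.
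\end{proof}

From now on, given a precoloring $c$ of an induced matching $M$, we let $S$ be the set of ends of the edges of $M$. For $s\in S$, the edge of $M$ at $s$ is denoted by $ss'$, and its color by $c(s)$.

\begin{theorem}\label{PlusOne} Let $G$ be a graph and $q\geq\chi'(G)+1$. Then every $q$-precoloring of an induced matching of $G$ extends. The bound on $q$ is best possible.
\end{theorem}

\begin{proof} Apply Lemma \ref{Bundles} with $J=G$. For the sharpness we use an example from \cite{Edwards}. Subdivide each edge of $K_{1,\Delta}$ once, where $\Delta\geq2$, and precolor all pendant edges with $1$. This tree is class I, but no edge at its center can receive color $1$.
\end{proof}

Simple planar graphs with $\Delta\geq7$ are class I, by results of Vizing and of Sanders and Zhao, see \cite{SZ}. We obtain the following.

\begin{corollary} Conjecture \ref{EC} holds for all class I graphs, and in particular for simple planar graphs with $\Delta\geq7$.
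\end{corollary}

\section{Extending a precoloring: Dense sets}

A $k$-edge-colorable spanning subgraph $H$ of $G$ is {\em maximum} if no such subgraph has more edges. An odd set $X$ with $|X|\geq3$ is {\em dense} if $2e_H(X)=k(|X|-1)$. An inclusion-maximal dense set is called a {\em block}. The facts in the next lemma are known, cf.\ Section 2 of \cite{Cao}. We prove them in the form that we need.

\begin{lemma}\label{Blocks} Let $k\geq\Delta(G)+1$, and let $\phi$ be a $k$-edge-coloring of a maximum $k$-edge-colorable subgraph $H$ of $G$. Then
\begin{enumerate}
\item the blocks are pairwise disjoint,
\item each edge of $E(G)\setminus E(H)$ has both ends in one block, and
\item for each block $X$ and each $\gamma\in[k]$, the edges of color $\gamma$ inside $X$ cover all vertices of $X$ but one. In particular, the edges of $\partial_G(X)$ have distinct colors.
\end{enumerate}
\end{lemma}

\begin{proof} Put
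\[
g(X)=k|X|-2e_H(X)=|\partial_H(X)|+\sum_{v\in X}(k-d_H(v)).
\]
Then $g(X)\geq k$ for all odd sets $X$, with equality for dense sets. Let $X$ and $Y$ be intersecting dense sets. The standard inequalities for edge cuts, together with $k-d_H(v)\geq1$, give
\[
g(X\cap Y)+g(X\cup Y)\leq2k,\qquad g(X\setminus Y)+g(Y\setminus X)\leq2k-2|X\cap Y|.
\]
If $|X\cap Y|$ were even, then $X\setminus Y$ and $Y\setminus X$ would be odd, contrary to the second inequality. So $X\cap Y$ and $X\cup Y$ are odd, and $X\cup Y$ is dense by the first inequality. This proves statement 1.

Let $e\in E(G)\setminus E(H)$. Since $H+e$ is not $k$-edge-colorable, Theorem \ref{GS} gives an odd set $Y$ with $2e_{H+e}(Y)>k(|Y|-1)$. This set contains both ends of $e$. Both sides of the inequality are even, so $Y$ is dense, and statement 2 follows.

Finally, each color occurs at most $(|X|-1)/2$ times inside a block $X$. Since $X$ is dense, equality holds for each color.
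\end{proof}

We will color each block except for a remainder, which has to be colored with the colors not yet used at the block. The next lemma does this.

\begin{lemma}\label{Remainder} Let $Q$ be a graph, $S\subseteq V(Q)$, and $N$ a matching of $Q$ each of whose edges has exactly one end in $S$. Let $p$ be an integer, and put $h(v)=p-d_Q(v)$. Suppose that
\begin{enumerate}
\item $h(v)\geq1$ for all $v$,
\item $h(v)\geq\mu_Q(v)-d_N(v)$ for $v\notin S$, and
\item each $s\in S$ has at most one neighbor $s'$ in $S$, and if $s'$ exists, then $h(s')\geq\mu_Q(s,s')+d_N(s)$.
\end{enumerate}
Then $\chi'(Q)\leq p$.
\end{lemma}

\begin{proof} Suppose not. By condition 1 and Theorem \ref{GS}, there is an odd set $Y$ with $2e_Q(Y)\geq p(|Y|-1)+2$. Choose $x\in Y$, with $x\in S$ if possible. For $y\in Y\setminus\{x\}$ put $a(y)=p-d_{Q[Y]}(y)-\mu_Q(x,y)$. Then
\begin{equation}\label{sum}
\sum_{y\in Y\setminus\{x\}}a(y)=p(|Y|-1)-2e_Q(Y)\leq-2.
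\end{equation}
Let $N'$ be the set of edges of $N$ inside $Y$. For $y\in Y\setminus(S\cup\{x\})$, condition 2 gives
\[
a(y)\geq h(y)+d_N(y)-d_{N'}(y)-\mu_Q(y)\geq-d_{N'}(y).
\]
So these vertices contribute at least $-|N'|$ to the sum. If $Y\cap S=\emptyset$, then $N'=\emptyset$, contrary to (\ref{sum}). Hence $x\in S$. Since $|N'|\leq\sum_{y\in Y\cap S}d_N(y)$, the sum in (\ref{sum}) is at least
\[
-d_N(x)+\sum_{y\in(Y\cap S)\setminus\{x\}}(a(y)-d_N(y)).
\]
If $y$ is not adjacent to $x$, its term is nonnegative by condition 1. At most one $y$ is adjacent to $x$, and its term is at least $d_N(x)-1$ by condition 3. Whether or not this vertex exists, the total is at least $-1$, contrary to (\ref{sum}).
\end{proof}

\begin{theorem}\label{Main} Let $G$ be a graph, and let $q$ be an integer such that
\[
q\geq d_G(v)+\max\{2,\mu_G(v)\}\quad\mbox{for all }v\in V(G).
\]
Then every $q$-precoloring $c$ of an induced matching $M$ of $G$ extends.
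\end{theorem}

\begin{proof} Let $k=q-1\geq\Delta(G)+1$, and choose $H$ and $\phi$ as in Lemma \ref{Blocks}. An edge is {\em inner} if both of its ends lie in one block. By a bundle we mean the bundle of an edge of $M$. For a block $X$, the edges of $\partial_G(X)$ are its {\em boundary edges}. Let $A_X$ be the set of colors, under $\phi$, of the boundary edges whose end in $X$ belongs to $S$. By Lemma \ref{Blocks}, each color of $A_X$ is present at each vertex of $X$ under $\phi$.

\medskip
Step 1: The edges that are not inner. We construct a graph $J$ from $G$ by doing the following for each block $X$.
\begin{enumerate}
\item Delete the bundles inside $X$, and all other edges inside $X$ that do not have a color of $A_X$.
\item Add a vertex $z_X$. For each boundary edge whose end in $X$ is not in $S$, move this end to $z_X$.
\end{enumerate}
By Lemma \ref{Blocks}, $\phi$ induces a $k$-edge-coloring $\phi_J$ of $J$. Apply Lemma \ref{Bundles} to $\phi_J$, $S$, $c$ and $M\cap E(J)$, and let $\psi$ be the resulting coloring. We transfer $\psi$ to $G$, except that the inner edges of color $q$ are left uncolored and are called {\em marked}. We also give the inner edges of $M$ their prescribed colors.

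For a block $X$ put $B_X=C_\psi(z_X)$. This set is contained in $C_{\phi_J}(z_X)\cup\{q\}$, so it is disjoint from $A_X$. At a vertex of $X\setminus S$, the colored inner edges have distinct colors of $A_X$, and the boundary edges have distinct colors of $B_X$. Together with statement 2 of Lemma \ref{Bundles}, this shows that the partial coloring of $G$ is proper. It agrees with $c$, and only inner edges are uncolored.

The remaining steps change only inner edges, so the blocks can be treated separately. Fix a block $X$, and write $A=A_X$ and $B=B_X$.

For $s\in X\cap S$, let $F(s)$ be the set of colors outside $A$ that are now present at $s$. Such a color lies on a boundary edge or on the edge of $M$. Since $C_{\phi_J}(s)\subseteq A$, statements 2 and 3 of Lemma \ref{Bundles} imply that $|F(s)|\leq1$, and that at most one of the following holds:
\begin{enumerate}
\item[(a)] $F(s)\neq\emptyset$,
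\item[(b)] $s$ is incident to a marked edge,
\item[(c)] $C_\psi(s)\setminus C_{\phi_J}(s)$ contains a color of $A$.
\end{enumerate}
Let $U$ be the union of $A$, $B$ and the sets $F(s)$ for $s\in X\cap S$. It contains all colors now present at vertices of $X$.

\medskip
Step 2: The colors of $U\setminus A$. For $\delta\in[k]$, let $E_\delta$ be the set of edges inside $X$ that have color $\delta$ under $\phi$. We assign one of these matchings, denoted by $K_\gamma$, to each $\gamma\in U$.
\begin{enumerate}
\item If $\gamma\in A$, let $K_\gamma=E_\gamma$.
\item If $\gamma\in B$, let $e$ be the edge at $z_X$ with $\psi(e)=\gamma$, and let $K_\gamma=E_{\phi(e)}$.
\item Otherwise choose $s\in X\cap S$ with $F(s)=\{\gamma\}$ and a color $\delta\in[k]$ missing at $s$ under $\phi$, and let $K_\gamma=E_\delta$. Such a color exists since $k>\Delta(G)$.
\end{enumerate}
In the third case $E_\delta$ covers $X\setminus\{s\}$, and no boundary edge has color $\delta$ under $\phi$. Different colors $\gamma$ in this case use different vertices $s$. Hence the matchings $K_\gamma$ are pairwise disjoint. Moreover, for $\gamma\in U\setminus A$, the color $\gamma$ is already present at the unique vertex of $X$ that $K_\gamma$ does not cover.

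Let $J_X$ be the graph on $X$ that consists of the marked edges inside $X$, colored with a new symbol $*$, and, for each $\gamma\in U\setminus A$, the edges of $K_\gamma$ that are not in a bundle, colored with $\gamma$. All these edges are at present uncolored in $G$. The marked edges belong to matchings $K_\gamma$ with $\gamma\in A$, so no edge is listed twice.

Apply Lemma \ref{Paths} to $J_X$ and the independent set $X\cap S$. Here $S_0$ consists of the vertices with $F(s)\neq\emptyset$, and the color to be avoided at $s$ is the one in $F(s)$. The lemma applies because (a) excludes (b). Transfer the resulting colors of $U\setminus A$ to $G$. The edges that end up with $*$ stay uncolored. They form a matching $N$, and each has exactly one end in $S$.

The partial coloring of $G$ is still proper. At $s\in X\cap S$ we have avoided $F(s)$. If a boundary edge at $v\in X\setminus S$ has color $\gamma$, then $K_\gamma$ does not cover $v$, so $v$ gets no edge of color $\gamma$ in $J_X$.

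\medskip
Step 3: The bundles inside $X$. As long as some uncolored edge of such a bundle has a color of $U$ missing at both ends, give it such a color. Afterwards, let $f(v)$ be the number of colors of $U$ missing at $v\in X$. We claim that
\begin{align}
f(v)&\leq d_N(v) &&\mbox{for } v\in X\setminus S,\label{f1}\\
f(s)&\leq1 &&\mbox{for } s\in X\cap S,\label{f2}\\
f(s')+d_N(s)&\leq1 &&\mbox{if an uncolored edge joins } s,s'\in X\cap S.\label{f3}
\end{align}

Let $v\in X\setminus S$. Then $C_{\phi_J}(v)=A$. Each color of $U\setminus A$ is present at $v$ on a boundary edge or in the initial coloring of $J_X$. In Step 1, $v$ loses at most one color, and if it does, it gains a marked edge. In that case its set of colors in $J_X$ contains $*$, and hence does not change in Step 2. Otherwise $v$ loses at most one color in Step 2, and if it does, it gains $*$. This proves (\ref{f1}).

Let $s\in X\cap S$. If $\gamma\in U\setminus A$ and $K_\gamma$ contains no bundle edge at $s$, then $\gamma$ is present at $s$ after Step 2. Indeed, either $\gamma\in F(s)$, or $\gamma$ is present at $s$ in the initial coloring of $J_X$ and is kept by Lemma \ref{Paths}.

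Suppose first that $s'\notin X$. Then all colors of $U\setminus A$ are present at $s$. Also $C_{\phi_J}(s)=A$, and $s$ loses at most one color in Step 1. So (\ref{f2}) holds.

Now suppose that $s'\in X$. Let $m=\mu_G(s,s')$, and let $D$ be the set of colors $\gamma\in U$ for which $K_\gamma$ contains an edge of the bundle of $ss'$. Then $|D|\leq m$ and $C_{\phi_J}(s)=A\setminus D$. By statements 2 and 3 of Lemma \ref{Bundles}, the only color that $s$ can lose in $J$ is $c(s)$, and this color is put on the edge of $M$. Hence all colors of $U\setminus D$ are present at $s$ after Step 2, and likewise at $s'$.

Let $n(s)$ be the number of edges at $s$, outside the bundle, that belong to $N$ or have a color of $D$. We show that $n(s)\leq1$. No color of $D$ is present at $s$ in $\phi_J$ or in the initial coloring of $J_X$. So an edge counted by $n(s)$ is a boundary edge with its color in $F(s)$, or it carries the new color in (c), or it is an edge of $J_X$ whose final color is $*$ or new at $s$.
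\begin{itemize}
\item Suppose that (a) holds, say $F(s)=\{\gamma\}$. If $\gamma\in D$, then no color is new at $s$ in $J_X$, and only a boundary edge of color $\gamma$ can be counted. If $\gamma\notin D$, then only the edge with the new color in $J_X$ can be counted.
\item Suppose that (b) holds. Then $s$ keeps all its colors in $J_X$ except possibly $*$. So exactly one edge of $J_X$ at $s$ has color $*$ or a new color, and no other edge can be counted.
\item If neither holds, then the set of colors at $s$ in $J_X$ does not change and does not contain $*$. Only the edge with the new color in (c) can be counted.
\end{itemize}
Thus $n(s)\leq1$.

If an edge of the bundle is still uncolored after Step 3, then each color of $U$ missing at $s'$ is present at $s$. Such a color belongs to $D$, and at $s$ it lies on an edge outside the bundle. Hence $f(s')+d_N(s)\leq n(s)\leq1$. This proves (\ref{f3}), and (\ref{f2}) follows by exchanging $s$ and $s'$. If the whole bundle is colored, then Step 3 has used $m-1$ colors of $D$ on it, and again (\ref{f2}) holds. The claim is proved.

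\medskip
Step 4: The remaining edges. Let $Q$ be the graph on $X$ formed by the uncolored edges inside $X$, and let $p=q-|U|$. Exactly $|U|-f(v)$ edges at $v\in X$ are colored. Therefore
\[
p-d_Q(v)=q-d_G(v)-f(v)\geq\max\{2,\mu_G(v)\}-f(v).
\]
We apply Lemma \ref{Remainder} to $Q$, $X\cap S$ and $N$. Conditions 1 and 2 follow from (\ref{f1}) and (\ref{f2}). The only possible neighbor of $s\in X\cap S$ in $S$ is $s'$, and $\mu_Q(s,s')\leq\mu_G(s')-1$, since the edge of $M$ is colored. So condition 3 follows from (\ref{f3}). Hence $Q$ can be colored with the $p$ colors of $[q]\setminus U$, none of which is present at a vertex of $X$. Doing this for every block completes the extension.
\end{proof}

\begin{corollary}\label{Multi} Let $G$ be a graph with $\mu(G)\geq2$. Then every $(\Delta(G)+\mu(G))$-precoloring of an induced matching of $G$ extends.
\end{corollary}

The number of colors is best possible for every value of $\mu$. A triangle with all multiplicities equal to $\mu$ needs $3\mu=\Delta+\mu$ colors even when nothing is precolored.

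\subsection{Simple graphs}

With $\Delta+1$ colors, Lemma \ref{Blocks} is not available, and we use odd cycles and Vizing fans, as in \cite{MS}. When an alternating path runs into a precolored edge, we move the uncolored edge to that place and measure the gain by a potential. Truncating paths in this way is an idea that also appears in Christiansen's proof of a local version of Vizing's theorem \cite{Christiansen}.

\begin{theorem}\label{Simple} Let $M$ be a distance-3 matching of a simple graph $G$, such that no vertex of degree $\Delta$ is adjacent to both ends of an edge of $M$. Then every $(\Delta+1)$-precoloring $c$ of $M$ extends.
\end{theorem}

\begin{proof} Let $T$ be the set of vertices outside $S$ that have a neighbor in $S$. The neighbors in $S$ of a vertex $v\in T$ are ends of a single edge of $M$, whose color we denote by $c(v)$. By hypothesis, a vertex of $T$ of degree $\Delta$ has only one neighbor in $S$.

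Consider the partial $(\Delta+1)$-edge-colorings that agree with $c$ and in which every uncolored edge joins $S$ to $T$. They exist by Theorem \ref{Vizing}, applied to $G-S$. Call $v\in T$ {\em good} if $c(v)$ is missing at $v$, and call every other color missing at $v$ {\em spare}. Such a coloring is {\em optimal} if it has as few uncolored edges as possible and, subject to this, as many good vertices as possible. Suppose that optimal colorings have uncolored edges.

Take an optimal coloring and an uncolored edge $sv$ with $s\in S$. Let $\gamma$ be missing at $s$, and let $\delta$ be missing at $v$. Then $\gamma$ is present at $v$. Let $P=y_0y_1\dots$ be the maximal $\gamma$-$\delta$-alternating path with $y_0=v$. If $P$ has no edge of $M$, then it ends in $s$, since otherwise we could exchange its colors and color $sv$ with $\gamma$.

If $P$ has an edge of $M$, let $y_ty_{t+1}$ be the first one. Then $t\geq1$, $y_{t-1}\in T$ and $s\notin\{y_0,\dots,y_t\}$. Uncolor $y_{t-1}y_t$, exchange the colors on $y_0\dots y_{t-1}$, and color $sv$ with $\gamma$. We call this a {\em slide}. It preserves the number of uncolored edges. Afterwards $y_{t-1}$ is good, and the color of $\{\gamma,\delta\}\setminus\{c(y_t)\}$ is missing at $y_t$. If $t=1$, then $\delta=c(v)$. If $t\geq2$, then $y_{t-1}$ was not good before the slide, and the only other change at a vertex of $T$ is that $\delta$ becomes present at $v$.

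\medskip
Claim 1: If $\delta$ is spare at $v$, then $P$ ends in $s$, so that $P+sv$ is an odd cycle.

If $P$ had an edge of $M$, then $t\geq2$, and the slide would increase the number of good vertices. So $P$ has no such edge, and the claim follows.

\medskip
Claim 2: There is an optimal coloring with an uncolored edge $sw$, such that $w\neq v$, the vertex $w$ is good, and $d_G(w)=\Delta$. It has the same edges of color $c(s)$, and of each color missing at $s$, as the given coloring.

Put $v_0=v$. Suppose that $v_0,\dots,v_j\in T$ and distinct colors $\delta_0,\dots,\delta_{j-1}$ have been chosen, where $\delta_i$ is spare at $v_i$ and is the color of $sv_{i+1}$. The vertices are distinct, since $G$ is simple. For $l\leq j$, let $\phi_l$ arise by uncoloring $sv_l$ and coloring $sv_i$ with $\delta_i$ for all $i<l$. No $\delta_i$ equals $c(s)$, so the good vertices do not change, and $\phi_l$ is optimal.

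If $v_j$ has no spare color in the given coloring, then $c(v_j)$ is its only missing color. So $v_j$ is good and has degree $\Delta$. Also $j\geq1$, since at least two colors are missing at $v$. In this case $\phi_j$ and $w=v_j$ are as required.

Otherwise let $\delta_j$ be spare at $v_j$. It is present at $s$, since $sv_j$ cannot be colored in $\phi_j$. Suppose that $\delta_j=\delta_i$ for some $i<j$; then $j\geq i+2$. By Claim 1 for $\phi_i$, the $\gamma$-$\delta_i$-alternating path from $v_i$ ends with the edge $v_{i+1}s$. On passing to $\phi_j$, the subgraph colored $\gamma$ and $\delta_i$ gains $sv_i$, loses $sv_{i+1}$, and is otherwise unchanged. So the path from $s$ now ends in $v_{i+1}\neq v_j$, contrary to Claim 1 for $\phi_j$. Hence $\delta_j$ is the color of a further edge $sv_{j+1}$ with $v_{j+1}\in T$, and we continue. As $s$ has finitely many neighbors, Claim 2 follows.

\medskip
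Now fix an optimal coloring and an uncolored edge $s_0u_0$ with $s_0\in S$. Let $\alpha=c(s_0)$, and let $\beta$ be missing at $s_0$. We construct an infinite sequence of optimal colorings. The $i$th has an uncolored edge $s_iu_i$ with $s_i\in S$, where one of the colors $\alpha,\beta$ is $c(s_i)$ and the other is missing at $s_i$.

In round $i$, we first apply Claim 2 and obtain an uncolored edge $s_iw_i$ with $w_i\neq u_i$. The only edge of color $\alpha$ or $\beta$ at $s_i$ belongs to $M$. Hence the $\alpha$-$\beta$-alternating path from $w_i$ contains an edge of $M$, and we perform the slide. Here $t\geq2$, because $s_i$ is the only neighbor of $w_i$ in $S$. So $w_i$ ceases to be good and $y_{t-1}$ becomes good, and the new coloring is optimal. Put $s_{i+1}=y_t$ and $u_{i+1}=y_{t-1}$. Note that $s_{i+1}\neq s_i$.

Consider the spanning subgraph of $G-M$ formed by the edges of colors $\alpha$ and $\beta$. Round $i$ changes exactly two of its components. Before the round, they are the isolated vertex $s_i$ and a path with ends $w_i$ and $s_{i+1}$. After the round, they are the isolated vertex $s_{i+1}$ and a path $R_i$ with ends $s_i$ and $u_{i+1}$.

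Choose $j$ minimal such that $s_j=s_i$ for some $i<j$; then $j\geq i+2$. For $i<l<j-1$, the path changed in round $l$ has the end $s_{l+1}\in S\setminus\{s_i\}$, so it is not $R_i$. Thus $R_i$ is still a component before round $j-1$. Since it contains $s_j$, it is the path changed in that round, and so $w_{j-1}=u_{i+1}$. This vertex has degree $\Delta$ and is adjacent to $s_{j-1}$ and to $s_{i+1}$. Hence $s_{j-1}=s_{i+1}$, and the choice of $j$ gives $j-1=i+1$. But then $w_{i+1}=u_{i+1}$, a contradiction.
\end{proof}

\begin{corollary} The conjecture of Albertson and Moore holds whenever no precolored edge lies in a triangle. In particular, it holds for all triangle-free simple graphs.
\end{corollary}

\section{Discussion and a Conjecture}

By Theorem \ref{PlusOne} and Corollary \ref{Multi}, a counterexample to Conjecture \ref{EC} has to be a simple class II graph, and $\Delta+2$ colors suffice for such a graph. The conjecture of Albertson and Moore remains open when the ends of a precolored edge have a common neighbor of degree $\Delta$. In that case the sequence in the proof of Theorem \ref{Simple} may reach one end through this neighbor, and later leave the other end through the same neighbor.

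The constant $2$ in Theorem \ref{Main} serves to keep the number of colors above the maximum degree in Lemmas \ref{Blocks} and \ref{Remainder}, and to provide a missing color in Step 2. We expect that it is not needed for the statement itself.

\begin{conjecture} Let $G$ be a graph, and let $q\geq d_G(v)+\mu_G(v)$ for all $v\in V(G)$. Then every $q$-precoloring of an induced matching of $G$ extends.
\end{conjecture}

This would imply the remaining case of Conjecture \ref{EC}.

\end{document}
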